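# Attainable precision limits for phase estimation under simultaneous photon loss and phase diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum Ziv–Zakai bound (QZZB) has been evaluated for particular Gaussian probes under either photon loss or phase diffusion. We treat the two noises together and determine the asymptotic minimum mean square error over all probes and adaptive protocols with $M$ channel uses and mean photon number $N$. For transmissivity $\eta\le1/2$, any diffusion strength $\kappa$ and unrestricted $M$, the minimum is asymptotically $(e^{2\kappa^2}-\eta)/(4\eta N)$. For weak diffusion and every $\eta$, it is $(1+o(1))[(1-\eta)/(4\eta N)+2\kappa^2/M]+e^{-\Theta(1/\kappa^2)}/N$. Without loss, the precision of infinitely bright probes is therefore approached with exponentially few photons per use, and the optimal Fisher information per photon is exponentially large in $1/\kappa^2$.

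## I. Introduction

Bayesian bounds limit the error of phase estimation without assuming unbiased estimators. One such bound is the QZZB of Tsang [1]. Chang et al. [2] combined it with the variational method of Escher et al. [3,4] to handle photon loss and, separately, phase diffusion. They compared three Gaussian probes in a single channel use and left the optimal performance open.

For $M$ uses with both noises, the strongest explicit probe-independent bound we know of is the variational one [3–6], which asymptotically reads

$$\Sigma\gtrsim\frac{1-\eta}{4\eta N}+\frac{2\kappa^2}{M}.\tag{1}$$

Bounds of this type extend to adaptive protocols [7,8]. Zhou and Jiang [9] proved that the optimized bound is attainable for finite-dimensional channels without an energy constraint. Huang, Lami and Wilde [10] solved bosonic dephasing at unlimited energy. At finite energy, error filtration [11,12] spreads a pulse over many modes and converts diffusion into additional loss. When many modes are available, however, Eq. (1) assigns no cost to diffusion. To our knowledge, it was not known whether this cost can really be avoided.

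In this paper we show that the answer depends on the loss. For $\eta\le1/2$ the cost is unavoidable: we prove a bound strictly stronger than Eq. (1) for large $M$ and show that it is exact. For weak diffusion, the cost can be removed up to an exponentially small remainder, and we prove that such a remainder is necessary.

Section II recalls the QZZB and gives an attainable bound. Section III treats the joint noise and solves the case $\eta\le1/2$. Section IV treats weak diffusion, and Section V concludes. The longer proofs are in the appendices.

## II. The QZZB and an attainable bound

Let the phase $x$ be uniform on a window of width $W<2\pi$, and let $\Sigma$ be the mean square error of its estimate. Each use of the channel applies $e^{-ix\hat n}$, loss with transmissivity $\eta\in(0,1]$, and an independent Gaussian phase $\theta$ of mean zero and variance $s>0$. We write

$$s=2\kappa^2,\qquad q=e^{-s},\qquad p=1-\eta,\qquad B(l|n)=\binom nl p^l\eta^{n-l}.$$

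A dilation of the channel is

$$U_x|n\rangle=e^{-ixn}\sum_l\sqrt{B(l|n)}\,|n-l\rangle\otimes|l\rangle|e_{n-l}\rangle.\tag{2}$$

Here $e_m(\theta)=e^{im\theta}$ lies in $L^2$ of the law of $\theta$. These vectors are linearly independent, and $\langle e_n|e_m\rangle=q^{(n-m)^2/2}$. The loss and diffusion models are those of Ref. [2].

A protocol uses the channel $M$ times, with arbitrary ancillas and arbitrary operations between uses. The mean total number of photons entering the channel, averaged over the prior, is at most $N$. Let $\Sigma_*(M,N)$ be the infimum of $\Sigma$ over these protocols.

The QZZB [1] states that

$$\Sigma\ge\int_0^W\frac\beta2\Big(1-\frac\beta W\Big)\big[1-\sqrt{1-F(\beta)}\big]d\beta,\tag{3}$$

where $F(\beta)$ bounds from below the fidelity of outputs whose phases differ by $\beta$. Ref. [2] obtains $F$ from one-parameter families of rotations of the environment. We allow a general generator for this rotation.

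An *unbiased counter* $h$ is a family of symmetric linear maps $h_l:\operatorname{span}\{e_m\}\to L^2$ such that, for all $n\ge0$,

$$\sum_lB(l|n)\langle e_{n-l}|h_le_{n-l}\rangle=n.$$

It is an observable with which the environment estimates the input photon number. Its variance is

$$v_n(h)=\sum_lB(l|n)\,\|(h_l-n)e_{n-l}\|^2.$$

For $t>0$ photons per use, define

$$Q(t)=4\inf\{a+bt:\ a,b\ge0,\ \text{some unbiased counter has }v_n\le a+bn\text{ for all }n\}.\tag{4}$$

The function $Q$ is concave, and we set $J=\sup_tQ(t)/t=\lim_{t\to0}Q(t)/t$. Proposition 1 below shows that $Q(t)$ and $J$ are positive and finite.

**Theorem 1.** *For all $M$, $N$ and $0<\omega<W$,*

$$\Sigma_*(M,N)\ge\frac{(1-\omega/W)^2}{4\pi^2/\omega^2+MQ(N/M)}.\tag{5}$$

*This bound is asymptotically exact:*

$$\lim_{M\to\infty}M\,\Sigma_*(M,Mt)=\frac1{Q(t)},\qquad\lim_{N\to\infty}N\inf_M\Sigma_*(M,N)=\frac1J.\tag{6}$$

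*Both limits are approached with probes prepared in parallel.*

Theorem 1 is an energy-constrained Bayesian version of the channel-extension results [7–9], and it is proved in Appendix A. Our main results are the evaluations of $Q$ and $J$ in the next two sections.

If the photon budget holds at every $x$, the same proof bounds the quantum Fisher information (QFI) by $\mathcal Q=MQ(N/M)$. Then $F(\beta)=\cos^2(\beta\sqrt{\mathcal Q}/2)$ is admissible in Eq. (3) for $\beta\le\pi/\sqrt{\mathcal Q}$. This gives a QZZB for all protocols, asymptotic to $(\pi^2/4-2)/\mathcal Q\approx0.47/\mathcal Q$. Equation (5) raises the constant to its optimal value, 1.

## III. The joint effects of photon losses and phase diffusion

We begin with bounds that hold for all parameters.

**Proposition 1.** *For all $\eta$, $\kappa$ and $t$,*

$$\max\Big\{\frac p{4\eta t}+s,\ \frac{s\,e^{-\pi^2/(6s)}}{4t}\Big\}\le\frac1{Q(t)}\le\frac{1-\eta q}{4\eta q\,t}+\sinh s.\tag{7}$$

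*Proof.* The operator $X=-i\partial_\theta+i\theta/(2s)$ is symmetric, and $Xe_m=(m+i\theta/(2s))e_m$. It has mean $m$ and variance $1/(4s)$ in the state $e_m$. The counter $h_l=(1-\xi)l/p+\xi(l+X)$ therefore has

$$v_n=(1-\xi)^2\eta n/p+\xi^2/(4s).$$

Optimizing $\xi$, with $\xi=1$ if $p=0$, gives the first lower bound. This is the known bound (1).

Appendix B provides a vector $d$ with $\langle d|e_m\rangle=\delta_{m0}$ and $1\le\|d\|^2\le e^{\pi^2/(6s)}$. Put $\chi=Xe_0$ and

$$h_l=l+X-|\chi\rangle\langle d|-|d\rangle\langle\chi|.$$

Since $\langle\chi|e_0\rangle=0$, this counter is unbiased and has $v_0=0$. For $n\ge1$ it has $v_n\le(1+\|d\|)^2/(4s)\le e^{\pi^2/(6s)}/s$. This gives the second lower bound.

For the upper bound, take any counter with $v_n\le a+bn$, and put $R^2=a+bt$. Let $\mathbb E$ average over independent Poisson variables $l$ and $m$ with means $pt$ and $\eta t$. Then $n=l+m$ is Poisson with mean $t$, and $l$ has conditional law $B(l|n)$. Define

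$$S=\frac lt-\frac{pm}{\eta t},\qquad\text{so that}\qquad\mathbb ES^2=\frac p{\eta t}.\tag{8}$$

The vectors $u_{lm}=(h_l-l-m)e_m$ satisfy $\mathbb E\|u_{lm}\|^2\le R^2$. Symmetry of $h_l$ gives

$$\langle e_{m+1}|u_{lm}\rangle-\langle u_{l,m+1}|e_m\rangle=\sqrt q.$$

Put $\alpha=m/(\eta t)$. Averaging and using $\mathbb E\phi(m+1)=\mathbb E[\alpha\phi(m)]$, we obtain

$$1=q^{-1/2}\operatorname{Re}\mathbb E\langle e_{m+1}-\alpha e_{m-1}|u_{lm}\rangle.$$

By unbiasedness, we may add $\mathbb E[(n/t-1)\langle e_m|u_{lm}\rangle]=0$. The result is

$$1=\operatorname{Re}\mathbb E\big\langle Se_m+q^{-1/2}(e_{m+1}-\alpha e_{m-1})^\perp\big|u_{lm}\big\rangle,$$

where $\perp$ removes the component along $e_m$. The second term in the bra has squared norm $(1-q)[(1+\alpha^2)/q+2\alpha]$. Since $\mathbb E\alpha=1$ and $\mathbb E\alpha^2=1+1/(\eta t)$, the Cauchy–Schwarz inequality gives

$$1\le R^2\Big[\frac{1-\eta q}{\eta qt}+4\sinh s\Big].\qquad\square$$

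In particular, $J\ge4\eta q/(1-\eta q)$. This is the pure-loss limit at transmissivity $\eta q$, the value suggested by error filtration. When at least half of the light is lost, no protocol does better.

**Theorem 2.** *For $\eta\le1/2$ and every $\kappa>0$,*

$$J=\frac{4\eta}{e^{2\kappa^2}-\eta}.\tag{9}$$

*Hence every protocol, with any number of uses, obeys Eq. (5) with $MQ(N/M)$ replaced by $4\eta N/(e^{2\kappa^2}-\eta)$, and this constant is optimal.*

The proof uses the following lemma, established in Appendix B.

**Lemma 1.** *Let $g=q/(2-q)$. There is a symmetric operator $K$ on $\operatorname{span}\{e_m\}$ with $Ke_0=0$ whose mean $\bar K(m)$ and variance $\Delta_m$ in $e_m$ satisfy, for all $m\ge1$,*

$$A_m^2+\frac{\Delta_m}{2m}\le g,\qquad A_m:=1-\bar K(m)+\bar K(m-1).\tag{10}$$

*Proof of Theorem 2.* By Proposition 1, it suffices to find a counter with $v_n\le n\eta q/(1-\eta q)$.

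First let $\eta=1/2$, and set

$$h_l=2l-\bar K(l)+K.$$

The numbers $l$ and $m=n-l$ have the same law, so $h$ is unbiased. With $r(m)=m-\bar K(m)$, its conditional mean given $l$ is $n+r(l)-r(m)$. Thus

$$v_n=\operatorname{Var}[r(l)-r(m)]+\langle\Delta_m\rangle.$$

Regard the fates of the photons as $n$ fair coins, and let $l'$ and $m'$ count the losses and survivals among $n-1$ of them. Flipping the remaining coin changes $r(l)-r(m)$ by $A_{l'+1}+A_{m'+1}$. The Efron–Stein inequality [13] gives

$$\operatorname{Var}[r(l)-r(m)]\le\frac n4\big\langle(A_{l'+1}+A_{m'+1})^2\big\rangle\le n\langle A_{m'+1}^2\rangle.$$

Since $\Delta_0=0$, we also have $\langle\Delta_m\rangle=\frac n2\langle\Delta_{m'+1}/(m'+1)\rangle$. Equation (10) now yields $v_n\le gn$, as required.

For $\eta<1/2$, split the loss into stages with transmissivities $2\eta$ and $1/2$, which lose $l_1$ and $l_2$ photons. With $h$ as above, use

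$$\frac{l_1+(1-q/2)h_{l_2}}{1-\eta q}.$$

Its mean is $n$, and its variance is at most

$$\frac{n}{(1-\eta q)^2}\Big[\frac{q^2}4\,2\eta(1-2\eta)+2\eta\Big(1-\frac q2\Big)^2g\Big]=\frac{n\eta q}{1-\eta q}.$$

The law of $l_1$ given $l_1+l_2$ does not depend on $n$. Averaging over it produces a counter of the required form without increasing the variance. $\square$

For unrestricted $M$, Theorem 2 improves Eq. (1) by the factor $(e^{2\kappa^2}-\eta)/(1-\eta)$, which grows without bound with $\kappa$.

## IV. The effects of weak phase diffusion

At low loss, Eq. (9) is far from the true value.

**Theorem 3.** *Let $V(t)=(1-\eta)/(4\eta t)+2\kappa^2$. There is a function $\varepsilon(\kappa)$, tending to zero as $\kappa\to0$, such that for all sufficiently small $\kappa$, all $\eta\in(0,1]$ and all $t>0$,*

$$\max\Big\{V(t),\ \frac{e^{-1/\kappa^2}}t\Big\}\le\frac1{Q(t)}\le(1+\varepsilon(\kappa))V(t)+\frac{e^{-1/(65\kappa^2)}}t.\tag{11}$$

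The lower bound follows from Proposition 1, because $\pi^2/12<1$. The upper bound is proved in Appendix C. It replaces the first difference in photon number used in Section III by a difference formula of order about $1/(32\kappa^2)$. The resulting cancellation of dephasing moments is related to that in binomial codes [14].

Together with Theorem 1, Eq. (11) has three consequences as $\kappa\to0$.

1. If $t+(1-\eta)\ge e^{-1/(66\kappa^2)}$, then Eq. (1) is attained to leading order. Without loss, the infinite-energy error $2\kappa^2/M$ thus requires only exponentially few photons per use.
2. If $t+(1-\eta)\le e^{-2/\kappa^2}$, then Eq. (1) underestimates the optimal error by a factor exponential in $1/\kappa^2$.
3. Letting $t\to0$ gives $1/J\le(1+\varepsilon)(1-\eta)/(4\eta)+e^{-1/(65\kappa^2)}$. For $\eta=1$,

$$e^{1/(65\kappa^2)}\le J\le e^{1/\kappa^2}.\tag{12}$$

By comparison, the filtration value $4\eta q/(1-\eta q)$ never exceeds $2/\kappa^2$. Optimal protocols beat it by an unbounded factor whenever $1-\eta\ll\kappa^2\ll1$.

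## V. Conclusions

We have replaced the probe-specific noisy QZZB by a bound that covers all adaptive protocols under both noises and is asymptotically attained. For $\eta\le1/2$, diffusion changes the optimal information per photon exactly as the substitution $\eta\to\eta e^{-2\kappa^2}$ does. For weak diffusion, the optimal error is the sum of the loss and diffusion limits to leading order, apart from a remainder $e^{-\Theta(1/\kappa^2)}/N$.

Attainability is proved in the limit of many uses at fixed noise, and it allows general measurements. The exact exponent in Eq. (12) and the largest region in which Eq. (9) holds remain open.

## Appendix A: The proof of Theorem 1

**Lower bound.** We may assume that the estimate lies in the window. We may also assume a photon cutoff, by sending vacuum whenever more than $k_j$ photons would enter use $j$. If $k_M,k_{M-1},\dots,k_1$ are chosen successively large, the error and the mean photon number increase by arbitrarily little.

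Take a counter with $v_n\le a+bn$. Compressing it to the finite-dimensional environment preserves the relevant means and does not increase the variances. Put $D=U_x\hat n-hU_x$. Since $h$ changes neither $l$ nor the output photon number,

$$U_x^\dagger D=0,\qquad D^\dagger D=\sum_nv_n|n\rangle\langle n|.$$

Purify the protocol and apply $e^{i(x'-x)h}$ to each environment, which leaves the output at phase $x'$ unchanged. The derivative of the purification at $x'=x$ is a sum of $M$ vectors, each with one $U_x$ replaced by $-iD$. They are orthogonal because $U_x^\dagger D=0$. Hence the QFI is at most $4(aM+bN_x)$, where $N_x$ is the mean photon number at $x$.

Consider the priors $(2/\omega)\cos^2[\pi(x-c)/\omega]$ on $|x-c|\le\omega/2$. Each has Fisher information $4\pi^2/\omega^2$. Average $c$ uniformly over the positions for which the support lies in the window. The averaged density is at most $1/\gamma$ times the uniform prior, where $\gamma=1-\omega/W$. The van Trees inequality [15] and Jensen's inequality give

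$$\Sigma\ge\frac{\gamma}{4\pi^2/\omega^2+4aM+4bN/\gamma}.$$

This implies Eq. (5). Taking $\omega=M^{-1/3}$ or $N^{-1/3}$ gives the lower bounds in Eq. (6).

**Reduction to finite dimension.** Let $Q_k$ be defined by Eq. (4) with constraints only for $n\le k$. Here $h$ is a Hermitian matrix, block diagonal in $l$, on the span of the environment states for $n\le k$. Clearly $Q_k\le Q$.

For near-optimal counters, $a$, $b$ and each vector $h_le_m$ remain bounded as $k\to\infty$. A diagonal subsequence converges weakly to an unbiased counter, and norms are weakly lower semicontinuous. Hence $\sup_kQ_k=Q$.

Linear programming duality and the minimax theorem give

$$Q_k(t)/4=\inf_h\max_P\sum_nP_nv_n(h)=\max_P\inf_h\sum_nP_nv_n(h),$$

where $P$ ranges over distributions on $\{0,\dots,k\}$ with mean at most $t$. By a small admixture, we can choose $P$ with full support and mean below $t$ such that $\Phi=\min_h\sum_nP_nv_n(h)$ is arbitrarily close to $Q(t)/4$.

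Let $E_n$ be the environment state for input $|n\rangle$, and write $A\circ B=(AB+BA)/2$. At the minimizer $h$, Lagrange multipliers $c_n$ satisfy

$$\sum_nP_nE_n\circ(h-n)=\sum_nc_nE_n.\tag{A1}$$

Taking the trace, and then the trace against $h$, gives $\sum_nc_n=0$ and $\sum_nnc_n=\Phi$.

For $|u|\le u_0$ with $u_0$ small, $P^u=P+uc$ is a positive distribution with mean below $t$. Let $h^u$ solve Eq. (A1) with $P^u$ in place of $P$. This solution is unique and continuous in $u$, since $\sum_nP_n^uE_n$ is positive definite.

**The probe.** Draw $u$ from a density $\varrho$ on $[-u_0,u_0]$ that vanishes at the endpoints and has finite Fisher information $I$. Then draw $n_1,\dots,n_L$ independently from $P^u$. Let $\mathsf P(\mathbf n)$ be the resulting law, and send the first half of

$$\sum_{\mathbf n}\sqrt{\mathsf P(\mathbf n)}\,|\mathbf n\rangle|\mathbf n\rangle$$

through $L$ uses.

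The QFI equals four times the minimum, over Hermitian operators $H$ on the environment, of the mean square of the generator minus $H$ [4]. Here this reads

$$\mathcal Q_L=4\min_H\int\varrho(u)\langle Y^2\rangle_u\,du,\qquad Y=H-\sum_jn_j,$$

where $\langle\cdot\rangle_u$ refers to the joint state of the classical numbers $n_j$ and the environment.

Set $T=\sum_j(h_j^u-n_j)$. Its summands are independent and have mean zero. Equation (A1) gives $\langle T\circ H\rangle_u=\partial_u\langle H\rangle_u$. By continuity and the unbiasedness of $h^0$,

$$\langle T\circ Y\rangle_u=\partial_u\langle Y\rangle_u+L(\Phi+o(1)),\qquad\langle T^2\rangle_u=L(\Phi+o(1)).$$

Here $o(1)$ vanishes as $u_0\to0$, uniformly in $L$ and $H$. Integrating by parts and applying the Cauchy–Schwarz inequality to $Y$ and $T+\varrho'/\varrho$, we find

$$\frac{\mathcal Q_L}4\ge\frac{L^2(\Phi+o(1))^2}{L(\Phi+o(1))+I}.$$

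Thus $\mathcal Q_L/L$ can be made arbitrarily close to $Q(t)$.

**The measurement.** We use the standard two-stage method [16] with $\nu$ such blocks. First measure $\lceil\nu^{3/4}\rceil$ pilot states $(|0\rangle+|1\rangle)/\sqrt2$ in two conjugate bases. By Hoeffding's inequality, this gives an estimate $x_0$ within $\nu^{-1/3}$ of $x$, except with probability $e^{-\Omega(\nu^{1/12})}$. There is no $2\pi$ ambiguity because $W<2\pi$.

Next measure the symmetric logarithmic derivative at $x_0$ on each block. Its mean is $\mathcal Q_L(x-x_0)+O(|x-x_0|^2)$, and its variance is $\mathcal Q_L+O(|x-x_0|)$. Add the sample mean divided by $\mathcal Q_L$ to $x_0$, and clip the result to the window. The error is at most $(1+o(1))/(\nu\mathcal Q_L)$, uniformly in $x$.

The pilots use a vanishing fraction of the resources, so the photon budget holds for large $\nu$. This proves the first limit in Eq. (6). Taking $t$ small proves the second. $\square$

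## Appendix B: The proof of Lemma 1 and the vector $d$

Write $[m]_i=\prod_{r=0}^{i-1}(1-q^{m-r})$, which vanishes for $i>m$. The $q$-Vandermonde identity [17] is

$$\sum_jq^{(m-j)(n-j)}\frac{[m]_j[n]_j}{[j]_j}=1.\tag{B1}$$

Comparing Gram matrices shows that $\operatorname{span}\{e_m\}$ has an orthonormal basis $f_j$, the Rogers–Szegő basis, with

$$e_m=\sum_{j\le m}q^{(m-j)^2/2}\,[m]_j\,[j]_j^{-1/2}f_j.$$

**The vector $d$.** Let $d=\sum_j(-1)^jq^{j/2}[j]_j^{-1/2}f_j$. The $q$-binomial theorem [17] gives

$$\langle d|e_m\rangle=q^{m^2/2}\prod_{i=0}^{m-1}(1-q^{1-m+i})=\delta_{m0}.$$

Euler's identity gives $\|d\|^2=\sum_jq^j/[j]_j=\prod_{j\ge1}(1-q^j)^{-1}$. Its logarithm is $\sum_{r\ge1}1/[r(e^{rs}-1)]\le\pi^2/(6s)$.

**The operator $K$.** Define $\hat\jmath f_j=jf_j$, and let $\langle\cdot\rangle_m$ denote expectation in $e_m$. We have $[j]_i/[j]_j=1/[j-i]_{j-i}$ and $[m]_j=[m]_i[m-i]_{j-i}$. Equation (B1) therefore implies

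$$\langle[\hat\jmath]_i\rangle_m=[m]_i^2.\tag{B2}$$

The cases $i=1,2$ show that $1-q^{\hat\jmath}$ has mean $(1-q^m)^2$ and variance $q^{2m-1}(1-q)(1-q^m)^2$.

Fix $m\ge1$ and put $\tau_i=[m-1]_i$, which decreases from $\tau_0=1$ to $\tau_m=0$. For $1\le i\le m$,

$$[m]_i=(1-q^m)\tau_{i-1},\qquad[m]_i-\tau_i=(1-q^i)(\tau_{i-1}-\tau_i).$$

The second relation gives $m=\sum_{i\ge1}[m]_i/(1-q^i)$ by induction. Applying this identity to $\hat\jmath$ and using Eq. (B2), we obtain

$$\langle\hat\jmath\rangle_m-\langle\hat\jmath\rangle_{m-1}=\sum_i(\tau_{i-1}-\tau_i)([m]_i+\tau_i)=1-\sigma q^m,$$

where $\sigma=\sum_i(\tau_{i-1}-\tau_i)\tau_{i-1}\in[1/2,1]$.

Now choose

$$K=\hat\jmath+g\,\frac{1-q^{\hat\jmath}}{1-q},$$

and put $y=q^{m-1}$. Since $q=g(2-q)$,

$$A_m=gy\,[\sigma(2-q)-2+(1+q)y].$$

The bounds on $\sigma$ give

$$-\frac9{32}g\le-\frac{(1+q/2)^2}{4(1+q)}\,g\le A_m\le gy^2.$$

For $0\le j<m$, the increment of $K$ from $j$ to $j+1$ is at most $(y^{-1}+g)/(1-q)$ times that of $1-q^j$. Hence

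$$\Delta_m\le\frac{q(1+gy)^2(1-qy)^2}{1-q}.$$

Using $1-qy\le m(1-q)$ and $q=2g/(1+g)$, we get

$$\frac{\Delta_m}{2m}\le gG,\qquad G=\frac{(1+gy)^2(1+g-2gy)}{(1+g)^2}.$$

It remains to check that $g\max\{y^4,(9/32)^2\}+G\le1$.

For $y\ge3/4$, this follows from $G\le1+g-2gy$ and $y^4\le2y-1$.

For $y\le3/4$, the maximum is below $11/27$. The arithmetic–geometric mean inequality gives $G\le(1+g/3)^3/(1+g)^2$. This function is log-convex on $0\le g\le1$, so it lies below its chord $1-11g/27$. This proves Eq. (10). $\square$

## Appendix C: The proof of the upper bound in Eq. (11)

It suffices to show that every sequence of parameters with $s\to0$ has a subsequence along which the bound holds with $\varepsilon\to0$.

The upper bound in Eq. (7) equals

$$\frac p{4\eta t}+\frac{e^s-1}{4\eta t}+\sinh s.$$

This is $(1+o(1))V(t)$ if $p/s+\eta t\to\infty$. We may therefore assume that $p/s$ and $t$ are bounded. Below, constants $C$ and terms $o(1)$ depend on these bounds but not on the counter.

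Take a counter with $v_n\le a+bn$, and set

$$R^2=a+bt,\qquad\Lambda^2=1+R^2/t,\qquad k+1=\lfloor1/(16s)\rfloor.$$

With the Poisson average $\mathbb E$ of Section III, define a linear functional on polynomials by

$$\Gamma[z^iz'^{\,i'}\lambda^r]=\mathbb E\langle e_{m+i'}|h_{l+r}e_{m+i}\rangle.$$

Put $\zeta=zz'$ and $Z=\eta\zeta+p\lambda$. Multiplication by $Z$ adds one input photon, so unbiasedness gives $\Gamma[Z^j]=t+j$. Consequently,

$$\Gamma[\ell(Z)]=1,\qquad\ell(Z)=\sum_{j=1}^k\frac{(-1)^{j-1}}j(Z-1)^j.\tag{C1}$$

**An interpolation inequality.** For a polynomial $P(z,z')$, let $\|P\|_0$ be the Euclidean norm of its coefficients. Let $\|P\|_s$ be the $L^2$ norm of $P(e^{i\theta},e^{-i\theta'})$, where $\theta'$ is an independent copy of $\theta$. If $P$ has degree at most $j$ in each variable and $r\le j\le k$, we claim that

$$|\Gamma[\lambda^rP]|\le C(j+1)^{3/2}\Lambda\,p^{-r/2}\big(\|P\|_0\|P\|_s\big)^{1/2}.\tag{C2}$$

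Only $r=0$ is needed when $p=0$.

To prove the claim, fix $l$ and $m$, and diagonalize the Gram matrix of $e_m,\dots,e_{m+j}$, with eigenvalues $\mu_\alpha$. Let $P_{\alpha\beta}$ be the coefficient matrix in this eigenbasis. Let $H_{\alpha\beta}$ be the matrix of $h_{l+r}$ in the associated orthonormal basis of the span. The quantity being averaged is $\sum\sqrt{\mu_\alpha\mu_\beta}\,H_{\beta\alpha}P_{\alpha\beta}$.

Hermiticity and the Cauchy–Schwarz inequality give, respectively,

$$\sum\sqrt{\mu_\alpha\mu_\beta}\,|H_{\alpha\beta}|^2\le\sum\mu_\beta|H_{\alpha\beta}|^2\le\sum_{i=0}^j\|h_{l+r}e_{m+i}\|^2,$$

$$\sum\sqrt{\mu_\alpha\mu_\beta}\,|P_{\alpha\beta}|^2\le\|P\|_0\|P\|_s.$$

If $r+i$ photons are added to the Poisson input, exactly $r$ of them are lost with probability at least $p^r\eta^i$. Therefore

$$p^r\eta^i\,\mathbb E\|h_{l+r}e_{m+i}\|^2\le\mathbb E(n+r+i)^2+a+b(t+r+i)\le C(j+1)^2\Lambda^2.$$

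Since $\eta^{-k}\le C$, another application of Cauchy–Schwarz proves Eq. (C2).

We also need the Gaussian moment estimate $(2j-1)!!\le\sqrt2\,(2j/e)^j$. With $\delta_j=(16js/e)^{1/4}$, it gives

$$\big(2^j\|(\theta-\theta')^j\|_{L^2}\big)^{1/2}\le2\delta_j^{\,j},\qquad\delta_j\le e^{-1/4}\quad(j\le k+1).\tag{C3}$$

In particular, $(\|(\zeta-1)^j\|_0\|(\zeta-1)^j\|_s)^{1/2}\le2\delta_j^{\,j}$.

**Decomposition of Eq. (C1).** Put $Y=p(\lambda-\zeta)$, so that $Z-1=\zeta-1+Y$. Then

$$\ell(Z)=[\ell(z)+\ell(z')+Y]+T_1+T_2,$$

where

$$T_1=\ell(zz')-\ell(z)-\ell(z'),\qquad T_2=\sum_{j=2}^k\frac{(-1)^{j-1}}j\big[(\zeta-1+Y)^j-(\zeta-1)^j\big].$$

*The term $T_1$.* Since $\frac d{d\phi}\ell(e^{i\phi})=i[1-(1-e^{i\phi})^k]$, we have

$$|\ell(e^{i\phi})-i\phi|\le|\phi|^{k+1}\qquad\text{for all real }\phi.\tag{C4}$$

The terms linear in $\theta$ and $\theta'$ cancel in $T_1$. Hence $\|T_1\|_s\le3\|(\theta-\theta')^{k+1}\|_{L^2}$, while $\|T_1\|_0\le3\cdot2^{k+1}$. Equations (C2) and (C3) give

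$$|\Gamma[T_1]|\le Ck^{3/2}e^{-1/(64s)}\Lambda.$$

*The term $T_2$.* Multiplication by $\zeta$ preserves both norms. After expansion, each factor $Y$ therefore contributes at most $p+\sqrt p\le2\sqrt p$ in Eq. (C2). It follows that

$$|\Gamma[T_2]|\le C\Lambda\sqrt p\sum_{j=2}^kj^{3/2}(\delta_j+2\sqrt p)^{j-1}=o(1)\sqrt p\,\Lambda.$$

The last step uses dominated convergence: each summand tends to zero, and $\delta_j+2\sqrt p$ is eventually bounded away from 1.

*The main term.* Symmetry of $h_l$ and the Poisson shift identities give

$$\Gamma[\ell(z)+\ell(z')+Y]=\operatorname{Re}\mathbb E\big\langle(2\ell(e^{i\theta})+S)e_m\big|h_le_m\big\rangle,$$

with $S$ from Eq. (8). By Eq. (C4), $\|\ell(e^{i\theta})-i\theta\|_{L^2}=o(\sqrt s)$. Moreover,

$$\mathbb E\|(2i\theta+S)e_m\|^2=4s+\frac p{\eta t}=4V(t),\qquad\mathbb E\|h_le_m\|^2\le R^2+t+t^2.$$

The main term is thus at most $(1+o(1))\sqrt{4V(t)(R^2+t+t^2)}$.

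Finally, $V(t)(t+t^2)\to0$ and $\sqrt p\,\Lambda\le\sqrt p+2R\sqrt{V(t)}$. Substituting the three estimates into Eq. (C1) gives

$$\frac1{2R}\le(1+o(1))\sqrt{V(t)}+\frac{Ck^{3/2}e^{-1/(64s)}}{\sqrt t}.$$

Square this using $(A+B)^2\le(1+s)A^2+(1+1/s)B^2$, and take the supremum over counters. Since $1/(32s)=1/(64\kappa^2)$, the polynomial prefactor is absorbed by replacing 64 with 65. This proves Eq. (11). $\square$
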